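# Seniority Conserving Hamiltonians with Integrals of the Motion of Any Order

Claude

*Autonomous unpublished manuscript*

PACS: 02.30.Ik, 71.10.Li, 74.20.Fg

**Abstract**

Integrals of the motion of arbitrary order are studied for the general seniority conserving two-body Hamiltonian of bosons or fermions. The interaction is real, the single-particle energies are distinct, and the levels are connected by the pairing force. The integrals are required to exist for generic degeneracies and interaction strength. For four or more levels, it is shown that a single integral beyond the energy and the particle number forces Richardson's integrability conditions, so that integrability implies solvability. For three levels there is exactly one further model. Its quartic integral is given, and it is shown to have eigenstates that are not products of pairs.

## 1. Introduction

The pairing Hamiltonian with constant matrix elements was solved by Richardson [1] and was later shown to have a complete set of two-body constants of the motion [2], closely related to those of Gaudin's magnets [3]. Models with nonconstant matrix elements followed [4]. Richardson [5] then derived the conditions under which the general seniority conserving Hamiltonian has a complete set of *two-body* integrals. He noted that all the known solutions have eigenstates that are products of correlated pairs, and left open whether integrability implies solvability. Ortiz, Somma, Dukelsky and Rombouts [6] showed that the solutions of these conditions, including Richardson's new class, are reparametrizations of Gaudin's rational, trigonometric and hyperbolic solutions. Later classifications, for spin-1/2 models [7] and for Heisenberg clusters [8], also assume quadratic integrals. This is a real restriction, since the Russian doll model, which has a complex pairing force, is integrable through integrals of higher order [9]. Integrals of every order have been excluded for translation invariant spin chains [10], but those arguments rest on locality, which a pairing force lacks.

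In this paper we remove the restrictions on both the order and the number of the integrals. We know of no earlier classification of these Hamiltonians without them. We use the idea of Poincaré, and of Zakharov and Schulman, that an extra integral forces resonant amplitudes to vanish [11]. We also use the idea of Ziglin, and of Morales-Ruiz and Ramis, of linearizing about a special solution [12].

The paper is arranged as follows. In Sec. 2 we state the result and exhibit the integrals. In Sec. 3 we show that an extra integral allows a certain invariant surface of the classical motion only finitely many resonant poles. In Sec. 4 we reduce this property to the termination of a $2\times2$ matrix recursion. In Sec. 5 we solve the resulting conditions. Eigenstates are discussed in Sec. 6.

## 2. Hamiltonian and Constants of the Motion

The Hamiltonian of Ref. 5, for $L$ levels, is

$$H_R=\sum_i2\epsilon_in_i-\frac{sg}{4}\sum_{i,j}u_{ij}(\Omega_i+2sn_i)(\Omega_j+2sn_j)+g\sum_{i,j}v_{ij}b_i^\dagger b_j. \tag{2.1}$$

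Here $u$ and $v$ are real and symmetric, and $s=-1\,(+1)$ for fermions (bosons). The pair operators satisfy $[n_i,b_j^\dagger]=\delta_{ij}b_j^\dagger$ and $[b_i,b_j^\dagger]=\delta_{ij}(\Omega_j+2sn_j)$.

The quasispins $S_i^+=b_i^\dagger$, $S_i^-=-sb_i$, $S_i^z=n_i+s\Omega_i/2$ obey the angular momentum commutation rules. Let $C_i=\mathbf S_i^2$ and $M=\sum_iS_i^z$. Up to a constant, $H_R=-2sgH$ with

$$H=\sum_i\eta_iS_i^z+\sum_{i<j}H_{ij},\qquad H_{ij}=w_{ij}S_i^zS_j^z+\tfrac12v_{ij}(S_i^+S_j^-+S_i^-S_j^+), \tag{2.2}$$

where

$$\eta_i=th_i+Md_i,\quad t=-\frac sg,\quad h_i=\epsilon_i-\tfrac12sgv_{ii},\quad d_i=\tfrac12(u_{ii}-v_{ii}),\quad w_{ij}=u_{ij}-d_i-d_j.$$

We regard $h,d,w,v$ as fixed and $t$ as a variable. From now on $v$ and $w$ have zero diagonal, and we write $h_{ij}=h_i-h_j$, and similarly for $d$ and $\eta$. A *change of signs* means $S_i^\pm\to-S_i^\pm$ for some of the levels. It changes the signs of some $v_{ij}$ and nothing else.

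An *integral* is a polynomial of any degree in $t$ and the quasispins that commutes with $M$ and $H$ by virtue of the commutation rules. Like the integrals of Ref. 5, it exists for all degeneracies and both statistics. It is *trivial* if it is a polynomial in $t$, $C_i$, $M$ and $H$. Fixed values of $g$ and $\Omega_i$ are treated at the end of Sec. 5.

**Theorem.** *Let $L\ge3$, let the $h_i$ be distinct, and let the graph of nonzero $v_{ij}$ be connected. Then $H$ has a nontrivial integral if and only if one of the following holds.*

*(a) For all distinct $i,j,k$, and identically in $t$ and $M$,*

$$(\eta_{ij}w_{ik}-\eta_{ik}w_{ij})\,v_{jk}+\eta_{jk}v_{ij}v_{ik}=0. \tag{2.3}$$

*(b) $L=3$ and, after relabeling and a change of signs,*

$$w=v,\qquad v_{12}=2v_{13}=2v_{23},\qquad h_3=\tfrac12(h_1+h_2),\qquad d_3=\tfrac12(d_1+d_2). \tag{2.4}$$

Equation (2.3) is Eq. (2.16) of Ref. 5, with single-particle energies that may depend on the particle number. We prove sufficiency here and necessity in Secs. 3 to 5.

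In case (a), the quantities $X_{ij}=v_{ij}/\eta_{ij}$ and $Z_{ij}=w_{ij}/\eta_{ij}$ satisfy Gaudin's equations $(Z_{ik}-Z_{ij})X_{jk}+X_{ij}X_{ik}=0$. The operators

$$K_i=S_i^z+\sum_{j\ne i}H_{ij}/\eta_{ij} \tag{2.5}$$

therefore commute [4–6], and $H=\sum_i\eta_iK_i$. Clearing denominators gives $L$ integrals. They are algebraically independent over $t$ and the $C_i$, since their leading terms in $t$ are multiples of the $S_i^z$. As $L>2$, they are not all trivial.

In case (b), put $\mathbf J=\mathbf S_1+\mathbf S_2$, $\mathbf A=\mathbf S_1-\mathbf S_2$, $\mathbf S=\mathbf S_3$ and $\tau=\eta_{13}/v_{13}$. Up to a factor and a function of $t,M,C_i$, the Hamiltonian is

$$H=\mathbf J^2+\mathbf J\cdot\mathbf S+\tau A^z. \tag{2.6}$$

It commutes with

$$K=(\mathbf J\cdot\mathbf S)^2-\mathbf J^2\mathbf S^2-\tau\,[\mathbf A\cdot\mathbf S,S^z]_++\tau^2(S^z)^2. \tag{2.7}$$

To see this, let $P=\mathbf J\cdot\mathbf S$, $Q=\mathbf A\cdot\mathbf S$ and $\mathbf W=\mathbf J\times\mathbf A-\mathbf A\times\mathbf J$. Then

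$$[\mathbf A,P]=i\mathbf S\times\mathbf A,\quad[\mathbf A,\mathbf J^2]=i\mathbf W,\quad[\mathbf A,Q]=[P,\mathbf S]=i\mathbf S\times\mathbf J,\quad[\mathbf J^2+P,Q]=-\tfrac i2\mathbf W\cdot\mathbf S.$$

The coefficients of $\tau^0,\tau^2,\tau^3$ in $[H,K]$ vanish at once. That of $\tau$ is $i$ times the $z$ component of

$$[\mathbf S\times\mathbf A,P]_+-[\mathbf S\times\mathbf J,Q]_+-\mathbf S^2\mathbf W+\tfrac12[\mathbf W\cdot\mathbf S,\mathbf S]_+.$$

In the first two terms, split each product $S_bS_e$ into its antisymmetric and symmetric parts. The antisymmetric parts cancel. The symmetric parts contribute $\frac12\varepsilon_{cbd}\varepsilon_{edf}[S_b,S_e]_+W_f$ to the component $c$, which cancels the last two terms.

The leading part of $K$ vanishes at $\mathbf S=0$ but is not divisible by $C_3$. Since $t,C_1,C_2,M,H$ remain independent at $\mathbf S=0$, the integral $K$ is nontrivial. The model violates (2.3). Similar quartic integrals occur for Kowalevski-type tops and for chains with two-spin boundaries [13], and (2.7) may be obtainable from those constructions. The point here is that it is the only exception.

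## 3. Classical Limit and Resonances

Give $t$ and each quasispin component degree one, and replace $S_i^+,S_i^-,S_i^z$ by commuting variables $p_i,q_i,z_i$. The part of highest degree of an integral is then a number conserving integral of

$$\dot p_i=\omega_ip_i-z_i(vp)_i,\quad\dot q_i=-\omega_iq_i+z_i(vq)_i,\quad\dot z_i=\tfrac12\left[(vp)_iq_i-(vq)_ip_i\right], \tag{3.1}$$

where $\omega_i=\partial H/\partial z_i$ and $t$ is a constant parameter. If all such classical integrals are trivial, subtraction and induction on the degree show that all quantum integrals are trivial. We therefore work with (3.1), where $C_i=z_i^2+p_iq_i$.

*A polynomial $K$ that is algebraic over $y=(t,C_i,M,H)$ is trivial.* Label the levels so that $v_{12}v_{23}\ne0$. Give the $p_i$ nonzero constant values, and set

$$q_i=(C_i-z_i^2)/p_i,\qquad z_3=M-z_1-z_2,\qquad z_i=0\ \ (i>3).$$

Then $H$ is quadratic in $z_1,z_2$, and $v$ contributes $-\sum_i z_i^2(vp)_i/2p_i$ to it. Take $p_1=\varepsilon^2$, $p_2=\varepsilon$ and the other $p_i$ generic. As $\varepsilon\to0$, the terms with $i=1,2$ dominate, so the quadratic part is nondegenerate.

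Hence $H=(\xi+l_1)(\xi'+l_2)+l_3$ in suitable linear coordinates $\xi,\xi'$, with the $l$'s polynomial in $t,C_i,M$. Setting $\xi=1-l_1$ and $\xi'=H-l_2-l_3$ gives a polynomial right inverse of the map to $y$. The irreducible equation for $K$ thus has a root that is a polynomial in $y$. It is therefore linear, and $K$ is that polynomial.

*Normal modes.* Every point $p=q=0$, $z=x$ is an equilibrium, with linearization

$$\dot p=\mathcal Lp,\qquad\dot q=-\mathcal Lq,\qquad\mathcal L=\operatorname{diag}(\omega_i)-\operatorname{diag}(x_i)\,v.$$

Let $\mathcal O$ be the smooth complex variety of points $(t,x,\lambda_1,\dots,\lambda_L)$ at which the $\lambda_k$ are the ordered eigenvalues of $\mathcal L$ and are distinct. It contains $t=1$, $x=0$, $\lambda=h$.

Suppose that $v_{ij}\ne0$ and that only $x_i,x_j$ are nonzero. Then $\lambda_i-\lambda_j$ is the square root of a nondegenerate quadratic form in $t,x_i,x_j$, and the other eigenvalues are linear. Analytic continuation thus produces the transposition $(ij)$. Since the graph is connected, it produces all permutations. It follows that $\mathcal O$ is irreducible, and that no nonzero integer vector $r$ with $\sum r_k=0$ has $r\cdot\lambda\equiv0$.

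Let $\sigma=\lambda_1-\lambda_2$, and let $e_1,e_2$ be eigenvectors for $\lambda_1,\lambda_2$. There is a unique formal series $\Phi$,

$$p=\sum_{n\ge0}p^{(n)}\alpha^{n+1}\beta^n,\quad q=\sum_{n\ge0}q^{(n)}\alpha^n\beta^{n+1},\quad z=x+\sum_{n\ge1}z^{(n)}(\alpha\beta)^n, \tag{3.2}$$

with $p^{(0)}=e_1$ and $q^{(0)}=e_2$, that solves (3.1) when $\dot\alpha=\lambda_1\alpha$ and $\dot\beta=-\lambda_2\beta$. The recursion for its coefficients requires division only by $\sigma$, which has no zeros on $\mathcal O$, and by

$$\lambda_k-\lambda_1-n\sigma,\qquad k\ge3,\quad n\in\mathbb Z. \tag{3.3}$$

We call $H$ *tame* if all the coefficients of $\Phi$ together have poles on only finitely many hypersurfaces of $\mathcal O$. This does not depend on the labeling of the modes or on the normalization of $e_1,e_2$.

*If there is a nontrivial integral $K$, then $H$ is tame.* Use the Dyson–Maleev coordinates

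$$p_i=a_i,\qquad z_i=x_i-a_ib_i,\qquad q_i=b_i(2x_i-a_ib_i),\qquad\{a_i,b_j\}=\delta_{ij}.$$

Pass to canonical normal modes $\alpha_k,\beta_k$, and let $I_k=\alpha_k\beta_k$. Degrees now refer to these variables, and we drop the constant terms of $M$ and $H$. Then $M=-\sum I_k$ and $H=H_2+\cdots$, with $H_2=-\sum\lambda_kI_k$. A monomial $m$ whose $\alpha$ exponents exceed its $\beta$ exponents by the vector $r$ satisfies $\{H_2,m\}=(r\cdot\lambda)m$. Hence the part of lowest degree of $K$ is a polynomial $P(I)$.

If $P$ is a polynomial in $\sum I_k$ and $\sum\lambda_kI_k$, subtract from $K$ the corresponding polynomial in $M$ and $H$. Its coefficients are unique, and hence rational in $t,x$. If this could be repeated indefinitely, $K$ would be functionally, and so algebraically, dependent on $y$, and hence trivial. We may therefore assume that $P$, of degree $2d$, is not of this form. It is invariant under permutations of the modes, because $K$ is single valued in $t,x$.

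Let $\Sigma$ be a hypersurface on which $\Phi$ has a pole but along which $K$ and the normal modes are regular. This excludes only finitely many. We show that for some $k\ge3$,

$$\Theta_kP=0\ \text{ on }\Sigma,\qquad\Theta_k=(\lambda_2-\lambda_k)\partial_{I_1}+(\lambda_k-\lambda_1)\partial_{I_2}+(\lambda_1-\lambda_2)\partial_{I_k}. \tag{3.4}$$

Call the variables other than $\alpha_1,\beta_2$ transverse. Call a number conserving monomial of degree at least four *low* if it has at most one transverse factor. The low monomials are

$$(\alpha_1\beta_2)^j,\qquad\alpha_1^{j+1}\beta_2^j\beta_k\ \ (k\ne2),\qquad\alpha_1^j\beta_2^{j+1}\alpha_k\ \ (k\ne1).$$

Remove them from $H$ degree by degree, a term $Am$ being removed by the canonical transformation generated by $Am/(r\cdot\lambda)$. In the limit, the $(\alpha_1,\beta_2)$ plane is invariant and carries a linear flow, so its image is $\Phi$. Some generator must therefore have a pole on $\Sigma$.

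Stop just before the first such step, say in degree $2n+2$. The transformed $H$ and $K$ are regular along $\Sigma$, and $H$ contains a low term $Am$ of degree $2n+2$ for which $A/(r\cdot\lambda)$ has a pole. This term has $k\ge3$, since otherwise $r\cdot\lambda$ is a nonzero multiple of $\sigma$. Next remove $(\alpha_1\beta_2)^j$ for $n+1\le j\le2n$. These steps are regular along $\Sigma$ and change no other term of $H$ of degree at most $2n+2$.

Now give $\alpha_1,\beta_2$ the weight $\varepsilon=1/(2n+1)$, give $\beta_1,\alpha_2$ the weight $2-\varepsilon$, and give the other variables the weight $1$. Each $I_k$ has weight $2$, and the Poisson bracket lowers weights by $2$. Every term of $H$ has weight at least $2$. The part of weight $2$ is

$$H_*=H_2+H'+\text{const}\,(\alpha_1\beta_2)^{2n+1},$$

where $H'$ consists of the low terms of degree $2n+2$ with $k\ge3$.

The part $K_*$ of $K$ of lowest weight commutes with $H_*$. Its terms of lowest degree commute with $H_2$, so they are polynomials in $I$. Their weight then equals their degree, which is at least $2d$. Since $P$ has weight $2d$, we conclude that $K_*$ begins with $P$.

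In $\{H_*,K_*\}=0$, select the terms of degree $2d+2n$ that have the same vector $r$ as $m$. This gives

$$(r\cdot\lambda)K_r+A\,(r\cdot\partial_IP)\,m=0,$$

where $K_r$ is the corresponding part of $K_*$. Since $K_r$ is regular and $A/(r\cdot\lambda)$ is not, both $r\cdot\lambda$ and $r\cdot\partial_IP$ vanish on $\Sigma$. The vector $r$ is supported on $\{1,2,k\}$ and has zero sum, so $r\cdot\partial_I$ is proportional to $\Theta_k$ there. This proves (3.4).

If $H$ were not tame, some $\Theta_kP$ would vanish on infinitely many hypersurfaces, and hence identically. By permutation symmetry, the same would hold for every triple of modes. These derivations span the directions orthogonal to $(1,\dots,1)$ and $\lambda$. Thus $P$ would be a polynomial in $\sum I_k$ and $\sum\lambda_kI_k$, contrary to our assumption.

*Restriction.* Let $Y$ be an irreducible subvariety of $\mathcal O$ on which no denominator (3.3) vanishes identically. This holds if continuation within $Y$ exchanges $\lambda_1,\lambda_2$ and fixes the other eigenvalues, since the exchange alters (3.3) by $(2n+1)\sigma$. Obtain $e_1,e_2$ by applying the spectral projectors to a generic constant vector. Then all poles of $\Phi$ are zeros of (3.3). For tame $H$, all coefficients of $\Phi$ and their derivatives are therefore regular on one Zariski open set that meets $Y$.

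In particular, take $x_k=0$ outside a connected set of levels. By uniqueness, $\Phi$ restricts to the series of that subsystem. Hence *every connected subsystem of a tame system is tame.*

## 4. Motion of a Test Spin

Consider an invariant linear subspace of (3.1) on which the motion is that of two spins. With $z_1=x_1+\zeta$ and $z_2=x_2-\zeta$, the equations are

$$\dot p=(\bar\omega+\Lambda+\zeta N)p,\quad\dot q=-(\bar\omega+\Lambda+\zeta N)q,\quad\dot\zeta=\tfrac12v(p_2q_1-p_1q_2), \tag{4.1}$$

$$\Lambda=\begin{pmatrix}\omega/2&-vx_1\\-vx_2&-\omega/2\end{pmatrix},\qquad N=\begin{pmatrix}-w&-v\\v&w\end{pmatrix}.$$

Here $v\ne0$ and $w$ are numbers, $\bar\omega$ is the mean frequency, and $\omega$ is the equilibrium value of $\omega_1-\omega_2$. Let $V^\pm,V^z$ be coordinates that vanish on the subspace and obey the linearized equations

$$\begin{aligned}\dot V^+&=(\bar\omega+\delta+\gamma\zeta)V^+-(c'p)V^z,\\ \dot V^-&=-(\bar\omega+\delta+\gamma\zeta)V^-+(c'q)V^z,\\ \dot V^z&=\tfrac12\left[(cp)V^--(cq)V^+\right],\end{aligned} \tag{4.2}$$

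with constant row vectors $c,c'$. Suppose that, on the equilibria $Y$ of the subspace, $\theta=-\det\Lambda$ is not a square, the spectrum of $\mathcal L$ is generically simple, and the eigenvalues other than $\bar\omega\pm\sqrt\theta$ are rational. Then the restriction argument applies, and $\Phi|_Y$ lies in the subspace. Differentiating $V(\Phi)$ with respect to $x$, transversally to $Y$, gives the unique series solution of (4.2) of the form (3.2) that starts from $V^z=1$.

On $\Phi|_Y$, the conservation laws give

$$p_1q_1=-\zeta(2x_1+\zeta),\quad p_2q_2=\zeta(2x_2-\zeta),\quad\tfrac12v(p_1q_2+p_2q_1)=-\zeta(\omega-w\zeta).$$

These imply $\dot\zeta p=\zeta(2\Lambda+\zeta N)p$ and $\dot\zeta q=-\zeta(2\Lambda+\zeta N)q$. The solution therefore has the form $V^+=f(\zeta)p$, $V^-=f(\zeta)q$, $V^z=F(\zeta)$, where $f$ is a row vector and

$$\zeta\frac{df}{d\zeta}(2\Lambda+\zeta N)+f(\Lambda+\zeta N-\delta-\gamma\zeta)+Fc'=0,\qquad\frac{dF}{d\zeta}=\frac1v\,f\begin{pmatrix}c_2\\-c_1\end{pmatrix}.$$

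Define

$$G=\frac1v\begin{pmatrix}c_2\\-c_1\end{pmatrix}c',\qquad T_n=n^2N-n\gamma+G,\qquad U_m=m\Lambda+\delta.$$

The coefficients of $f=\sum f_n\zeta^n$ obey $f_0(\Lambda-\delta)=-c'$ and $nf_n[(2n+1)\Lambda-\delta]=-f_{n-1}T_n$. Hence

$$f_n=\frac{(-1)^{n+1}\,y_nU_{2n+1}}{n!\prod_{j=0}^n[(2j+1)^2\theta-\delta^2]},\qquad y_n=c'U_1T_1U_3T_2\cdots U_{2n-1}T_n. \tag{4.3}$$

The passage from the series in $\alpha,\beta$ to $f(\zeta)$ requires division only by $\det(e_1,e_2)$ and by the coefficient of $\alpha\beta$ in $\zeta$, which is $-v\det(e_1,e_2)/2\sigma$. Thus, *if $H$ is tame, the $f_n$ together have poles on only finitely many hypersurfaces of $Y$.*

The basic example has three levels, with $v=v_{12}\ne0$, the subspace $\mathbf S_3=0$, and $V=\mathbf S_3$. We call it test 3. Here $w=w_{12}$, $c=c'=(v_{13},v_{23})\ne0$, $\gamma=w_{13}-w_{23}$, and

$$\omega=\eta_{12}+w(x_2-x_1),\qquad\delta=\tfrac12(\eta_{31}-\eta_{23})+w_{13}x_1+w_{23}x_2-\tfrac12w(x_1+x_2). \tag{4.4}$$

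Since $h_{12}\ne0$, the traceless matrix $\Lambda$ can replace $(t,x_1,x_2)$ as the independent variable. Then $\delta$ is a linear function of $\Lambda$, and $\delta(N)=\gamma$. We call the test *degenerate* if $\delta\equiv0$, that is, if

$$h_{23}=h_{31},\qquad w_{13}=w_{23},\qquad d_{31}-d_{23}=w_{12}-2w_{13}. \tag{4.5}$$

Let $H$ be tame and the test nondegenerate. The quadratic forms in the denominator of (4.3) are then pairwise coprime, so the reduced denominators of the $f_n$ have bounded degree. But $f_n$ is homogeneous of degree $-n-1$, so it vanishes for large $n$. Let $\ell$ be the first index with $y_\ell\equiv0$. Then $T_\ell$ is singular. We have

$$\det T_n=n^2(\gamma^2-\rho-n^2k^2),\qquad k^2=w^2-v^2,\qquad\rho=\operatorname{tr}NG=c_1^2+c_2^2-\frac{2w}vc_1c_2. \tag{4.6}$$

*Isotropic pair, $k=0$.* Choose signs so that $w=v$. Then (4.6) gives $\gamma^2=(c_1-c_2)^2$, and we can choose the sign of spin 3 so that

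$$w_{12}=v_{12},\qquad w_{13}-v_{13}=w_{23}-v_{23}\equiv\varepsilon. \tag{4.7}$$

For any choice of signs satisfying (4.7), $T_n=l_nr_n/v$, with the column $l_n=(c_2-nv,\,nv-c_1)^T$ and the row $r_n=(c_1+nv,\,c_2+nv)$. Substitution of (4.4) gives

$$r_jU_{2j+1}l_{j+1}=(2j+1)\left[E(\eta_1,\eta_2,\eta_3+\varepsilon M)-j(j+1)v^2\eta_{12}\right],$$

where

$$E(\eta)=\eta_{12}v_{13}v_{23}+\eta_{23}v_{12}v_{13}+\eta_{31}v_{12}v_{23}.$$

Since $r_0=c$, either one of these factors vanishes identically or $r_\ell=0$. In the latter case $c_1=c_2=-\ell v$, and the factor with $j=\ell$ vanishes. Hence, for some integer $j\ge0$ and identically in $t$ and $M$,

$$E(\eta_1,\eta_2,\eta_3+\varepsilon M)=j(j+1)\,v_{12}^2\,\eta_{12}. \tag{4.8}$$

*Anisotropic pair, $k\ne0$.* We show that $\ell=1$. By (4.6), every $T_n$ with $n\ne\ell$ is invertible. Also $T_\ell\ne0$, since $G$ is nilpotent and $N$ is not.

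First, $\delta(G)=0$. Otherwise the linear map $\Lambda\mapsto cU_1$, which sends $G$ to $\delta(G)c$, is onto. Let $\Lambda_*$ span its kernel. Then $\delta(\Lambda_*)\ne0$, because $c\Lambda_*=0$ would force $\Lambda_*\propto G$. At $\Lambda_*$ we have $\theta=\delta^2$, so $U_3,U_5,\dots$ are invertible there. The differential of $y_\ell$ at $\Lambda_*$ is then nonzero, which is impossible.

Choose a basis in which $c=(0,1)$. Then only the entry $G_{12}$ of $G$ is nonzero, and we can write

$$\Lambda=\begin{pmatrix}a&b\\e&-a\end{pmatrix},\qquad\delta=ra+r'e,\qquad cU_m=\big(me,\ (r-m)a+r'e\big).$$

Suppose that $N_{21}\ne0$ and $\ell\ge2$. For $n<\ell$ and a row $y$ independent of $b$, the coefficient of $b^{\ell-n}$ in $yT_nU_{2n+1}\cdots T_\ell$ is a nonzero constant vector times the first component of $yT_n$. Taking $n=1$ and $y=cU_1$ gives $r=1$, and shows that $cU_1T_1$ is a nonzero multiple of $ec$. Therefore $cU_3T_2\cdots T_\ell\equiv0$, with $cU_3=(3e,\,-2a+r'e)$. For $\ell=2$ this contradicts $T_2\ne0$. For $\ell>2$ it contradicts the presence of the term $-8N_{21}a$ in the first component of $cU_3T_2$.

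Suppose next that $N_{21}=0$. Then $N$ has diagonal $(k,-k)$, $\rho=0$ and $\gamma=rk$, so that $r=\pm\ell$. A unipotent change of basis fixing $c$ makes $r'=0$. In either component of $y_\ell$, each off-diagonal entry of a $T_n$ raises $\deg_e-\deg_b$ by one. The terms without such entries must vanish separately, so we may replace the $T_n$ by their diagonal parts.

At $a=0$, $y_\ell$ is then proportional to $\prod_{n\le\ell}[(-1)^{n+1}n-r]$, whence $r=(-1)^{\ell+1}\ell$. At $a=1$, write $y_n=n!\,k^n(eP_n,Q_n)$, $u=be$ and $m=2n-1$. Then $P_0=0$, $Q_0=1$ and

$$P_n=(n-r)[(r+m)P_{n-1}+mQ_{n-1}],\qquad Q_n=-(n+r)[(r-m)Q_{n-1}+muP_{n-1}].$$

The combinations $\Xi_n=(1+r)P_n-(n-r)Q_n$ and $\Psi_n=(r-1)Q_n-(n+r)uP_n$ satisfy

$$\begin{aligned}\Xi_n&=(n-r)\left[(r+m)\Xi_{n-1}+m(n+r)uP_{n-1}\right],\\ \Psi_n&=-(n+r)\left[(r-m)\Psi_{n-1}+m(n-r)uQ_{n-1}\right].\end{aligned}$$

If $\ell$ is even, then $r=-\ell$ and $\Xi_0=r$, so $\Xi_\ell\ne0$ at $u=0$. If $\ell\ge3$ is odd, then $r=\ell$, and $Q_n$ vanishes at $u=0$ exactly when $n\ge n_0=(\ell+1)/2$. So $\Psi_{n_0}$ is of order exactly $u$, and the recursion preserves this up to $n=\ell$. Both cases contradict $y_\ell\equiv0$.

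Thus $\ell=1$, which means that $cU_1T_1\equiv0$. The coefficient of $t$ in $cU_1$ is $\kappa=(c_1h_{32},c_2h_{31})$. The equation $\kappa T_1=0$ is impossible if $c_1c_2=0$, so all three $v_{ij}$ are nonzero. Define

$$R_1=h_{12}w_{31}+h_{31}w_{12}+h_{23}\frac{v_{12}v_{31}}{v_{23}},\qquad D=h_{23}d_{31}-h_{31}d_{23},$$

with $R_2,R_3$ obtained by cyclic permutation, which leaves $D$ unchanged. Then

$$\kappa T_1=\big(c_1(R_2+R_3),\ c_2(R_1+R_3)\big),\qquad\det\begin{pmatrix}cU_1\\\kappa\end{pmatrix}=c_1c_2\left[(D-R_1)x_1+(D-R_2)x_2\right].$$

Both vanish, since $T_1$ has rank one. The anisotropic test therefore gives

$$R_1=R_2=-R_3=D. \tag{4.9}$$

If $D=0$ in (4.9), then $d$ is an affine function of $h$ on the three levels, and they satisfy (2.3).

*Uncoupled pair, $v_{12}=0$.* Here $\Phi$ reduces at $x_3=0$ to $p_1=\alpha$, $q_2=\beta$, and $\sigma=\omega$. If $\delta$ is not a constant multiple of $\omega$, no denominator (3.3) vanishes identically. Equations (4.2) then give $V^z=\sum F_n(\alpha\beta)^n$, with

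$$F_n=\frac{(n-\frac12)\,v_{13}v_{23}}{n\left[(n-\frac12)^2\omega^2-\delta^2\right]}\,F_{n-1}.$$

For $v_{13}v_{23}\ne0$ there are infinitely many poles. Tameness thus requires $\delta\propto\omega$. By (4.4),

$$h_{12}(w_{13}-w_{23})+(h_{31}-h_{23})w_{12}=0, \tag{4.10}$$

and (4.5) holds whenever $h_{31}=h_{23}$.

## 5. Integrability Conditions

Consider first a tame, connected system of three levels. At most one of its tests is degenerate, since only one energy can be the mean of the other two. We write $J_i=j_i(j_i+1)$ for the integer in (4.8) belonging to test $i$.

Suppose that tests 1 and 2 are nondegenerate and isotropic. Choose signs with $w_{13}=v_{13}$ and $w_{23}=v_{23}$. The conditions $\gamma^2=\rho$ become

$$(w_{12}-v_{12})(w_{12}+v_{12}-2v_{i3})=0,\qquad i=1,2.$$

There are two possibilities.

(A) We have $w=v$, and (4.8) gives

$$E(\eta)=J_1v_{23}^2\,\eta_{23}=J_2v_{13}^2\,\eta_{31}. \tag{5.1}$$

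(B) After rescaling $H$, we have $v_{13}=v_{23}=1$, $w_{12}=2-v_{12}$ and $v_{12}\ne1$. Changing the sign of spin 1 puts test 1 in the form (4.7) with $\varepsilon=2$. In terms of the original $v_{12}$, (4.8) reads

$$(1+v_{12}-J_1)\eta_{23}+(1-v_{12})(\eta_{31}-2M)=0.$$

If (4.5) also holds, then $J_1=2$ and

$$d_{31}-d_{23}=2,\qquad w_{12}=4,\qquad v_{12}=-2. \tag{5.2}$$

*No $v_{ij}$ vanishes.* Let $v_{12}=0$. Tests 1 and 2 have $c_1c_2=0$, so each is degenerate or isotropic.

Suppose that neither is degenerate. In case (A), (4.10) gives $v_{13}=v_{23}$, and (5.1) gives $h_{12}=J_1h_{23}=J_2h_{31}$. The three differences then have the same sign, although their sum is zero. In case (B), (4.10) gives $h_{31}=h_{23}$, and hence (4.5) and (5.2), which contradicts $v_{12}=0$.

If instead test 2, say, is degenerate, then $h_{12}=h_{23}$ and $w_{12}=w_{23}$. Test 1 gives $w_{23}=v_{23}$ and $w_{13}-w_{23}=v_{13}=J_1v_{23}$. Equation (4.10) becomes $J_1=3$, but $J_1$ is even.

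We may now take all $v_{ij}\ne0$. Label the levels so that $h_3$ lies between $h_1$ and $h_2$, which makes tests 1 and 2 nondegenerate.

*If one of these tests is anisotropic, (2.3) holds.* Let it be test 2, so that $R_3=R_1=-R_2=D$. It suffices to show that $R_2=R_3$, for then $D=0$. If test 1 is anisotropic, this is part of (4.9). If it is isotropic, choose signs with $w_{23}=v_{23}$ and $w_{12}-v_{12}=w_{13}-v_{13}=\varepsilon$. Then

$$R_2=E(h)/v_{13}+\varepsilon h_{23},\qquad R_3=E(h)/v_{12}+\varepsilon h_{23}.$$

These are equal if $v_{12}=v_{13}$. Otherwise $E(\eta)-J_1v_{23}^2\eta_{23}$ is a nonzero linear form in the differences $\eta_{ij}$. By (4.8), it vanishes on $h$ and on $(d_1+\varepsilon,d_2,d_3)$, which gives $D=\varepsilon h_{23}$. Then $R_3=D$ implies $E(h)=0$, and again $R_2=R_3$.

*Case (A) gives (2.3) or (2.4).* If $E(h)=0$, then $J_1=0$ and $E(\eta)\equiv0$, which is (2.3). If $E(h)\ne0$, test 3 must be degenerate, since otherwise (4.8) and (5.1) would give $h_{12},h_{23},h_{31}$ the same sign. So $v_{13}=v_{23}$ and $h_{23}=h_{31}$. Then (5.1) gives $J_1=J_2\ne0$ and $d_{23}=d_{31}$, and (4.5) gives $v_{12}=2v_{13}$. This is (2.4).

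*Case (B) does not occur.* A nondegenerate test always gives $\gamma^2=\rho+k^2$. For test 3 we have $\gamma=0$ and $\rho+k^2=-4(v_{12}-1)^2/v_{12}\ne0$. So test 3 is degenerate, and (5.2) holds.

This model has the invariant subspace $\mathbf S_1=\mathbf S_2$, $\eta_1=\eta_2$. On it, $\mathbf J=\mathbf S_1+\mathbf S_2$ and $\mathbf S_3$ obey (4.1) with $v=1$. Up to a common term, their frequencies are $3J^z+z_3$ and $2J^z+z_3$. For variations at fixed $t$ and $M$, the difference $V=\mathbf S_1-\mathbf S_2$ obeys (4.2) with frequency $J^z+z_3$, $c=(-2,1)$ and $c'=(1,1)$.

Scale the equilibrium to $J^z=1$, $z_3=x$. Then $\theta=x+\frac14$ and $\delta=\gamma=-\frac32$, so the hypotheses following (4.2) hold. The matrices are

$$U_m=\begin{pmatrix}\frac{m-3}2&-m\\-mx&-\frac{m+3}2\end{pmatrix},\qquad T_n=\begin{pmatrix}\frac{(n+1)(n+2)}2&1-n^2\\n^2+2&\frac{(n+1)(4-n)}2\end{pmatrix},$$

and $y_2=27\,(8x+14,\ 7-2x)$. By induction, for $n\ge2$ both components of $y_n$ are integer polynomials of degree at most $n-1$. The coefficient of $x^{n-1}$ in the second is

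$$-54\prod_{j=3}^n(2j-1)(j^2-1).$$

Let $m=2n+1>3$ be prime. It does not divide this coefficient. The zero $x_m=(9-m^2)/4m^2$ of $m^2\theta-\delta^2$ has $m$-adic valuation $-2$. At $x_m$, the first component of $y_nU_m$ therefore has valuation exactly $1-2n$, and so is not zero. Thus $f_n$ has a pole at $x_m$ for every such prime, and the model is not tame.

Now let $H$ be tame with any $L\ge3$. Every connected triple of levels is tame. Hence no $v_{ij}$ vanishes, and each triple satisfies (2.3) or (2.4). It remains to exclude (2.4) when $L\ge4$.

*Reduction to one four-level model.* Take a triple of type (2.4) and a fourth level. On a triple satisfying (2.3), the quantity $(w_{ij}^2-v_{ij}^2)/h_{ij}^2$ is the same for all three pairs (Ref. 6, Eq. (12)). Hence all six pairs are isotropic. Choose signs with $w_{1j}=v_{1j}$ for all $j$. Then $w=v$ throughout. For a triple of type (2.4) this is immediate, and for one of type (2.3) it follows from $R_1=R_2=0$.

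A triple now has $E(h)=0$ exactly when $h_{ij}/v_{ij}+h_{jk}/v_{jk}+h_{ki}/v_{ki}=0$. These sums add to zero over the four oriented faces of the tetrahedron, so a second triple is of type (2.4). Up to an affine map, four distinct numbers that contain two arithmetic progressions of length three are $0,1,2,4$ or $0,1,2,3$, and there is no third progression. Label the levels by these energies and scale $v_{01}$ to $1$.

In the first case $v_{04}=4$, and (2.3) for the triple $(0,1,4)$ requires $3/v_{14}=0$, which is impossible. In the second case,

$$v_{01}=v_{12}=v_{23}=1,\qquad v_{02}=v_{13}=2,\qquad v_{03}=\tfrac32. \tag{5.3}$$

Here $d$ is affine in $h$, so that $\eta_j=j\tau$ up to a common term, with $\tau=t+\text{const}\cdot M$.

*The model (5.3) is not tame.* Up to a common rotation about the $z$ axis and a constant factor in the time, (3.1) reads

$$\dot{\mathbf S}_j=\Big(j\tau\hat{\mathbf z}+\sum_kv_{jk}\mathbf S_k\Big)\times\mathbf S_j.$$

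For any number $\mu$, substitution shows that the subspace

$$\mathbf S_0=(1-\mu)\mathbf a,\quad\mathbf S_1=(1-2\mu)\mathbf b,\quad\mathbf S_2=0,\quad\mathbf S_3=\mu(2\tau\hat{\mathbf z}+\mathbf a+2\mathbf b)$$

is invariant. On it, $\mathbf a$ and $\mathbf b$ move as an isotropic pair with coupling $1+\mu$ and fields $3\mu\tau$ and $(1+4\mu)\tau$. The field acting on $\mathbf S_2$ is $(2+2\mu)\tau\hat{\mathbf z}+(2-\mu)\mathbf a+\mathbf b$.

For small $\mu$ the spectrum of $\mathcal L$ is generically simple, as it is at $\mu=0$. The eigenvalue belonging to $\mathbf S_2$ is linear, and so is the fourth one, by the trace. We therefore have a nondegenerate isotropic test with $c=c'=(2-\mu,1)$, and (4.8) requires

$$j(j+1)=\frac{(2-\mu)(1-2\mu)}{(1+\mu)^2}.$$

This fails for small $\mu\ne0$. The proof of the theorem is complete.

*Fixed parameters.* Suppose that neither (a) nor (b) holds, and fix a degree $k$. Products over the levels of monomials $(S_i^\pm)^a(S_i^z)^b$ form a basis of the operator algebra over the polynomials in $t$ and the $C_i$. On number conserving products of degree at most $k$, commutation with $H$ is given by a finite polynomial matrix. Let $W_k(t,C)$ be a nonzero minor of maximal size. Where $W_k\ne0$, Cramer's rule shows that the kernel is spanned by values of polynomial kernel vectors, and these are trivial by the theorem.

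The basis elements of degree at most $k+1$ remain independent as operators for bosons, and for fermions with all $\Omega_i\ge k+1$. For these systems, at any fixed $g$ and $\Omega_i$ with $W_k\ne0$, every conserved, number conserving operator of degree at most $k$ in the quasispins is a polynomial in $H$ and $M$.

## 6. Eigenstates

In case (a), fix the particle number and take $t$ such that the $\eta_i$ are distinct. By Ref. 6, up to a change of signs,

$$X_{ij}=X(a_i-a_j),\quad Z_{ij}=Z(a_i-a_j),\qquad X(a)=\frac{\kappa}{\sinh a},\quad Z(a)=\kappa\coth a,$$

where $\kappa$ and the $a_i$ may be complex, or else $X(a)=Z(a)=1/a$. With $\nu_i=s\Omega_i/2$, the known eigenstates and eigenvalues [4–6] are

$$|\psi\rangle=\prod_r\Big(\sum_iX(a_i-\chi_r)\,b_i^\dagger\Big)|0\rangle,\qquad\mathcal E=\sum_i\eta_i\nu_i\Big[1+\sum_{j\ne i}\nu_jZ_{ij}+\sum_rZ(a_i-\chi_r)\Big], \tag{6.1}$$

where the $\chi_r$ satisfy

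$$1+\sum_i\nu_iZ(\chi_r-a_i)+\sum_{r'\ne r}Z(\chi_r-\chi_{r'})=0. \tag{6.2}$$

For $L\ge4$, one nontrivial integral of any order therefore implies the complete set (2.5) and the solution (6.1).

In case (b), the product form fails. Take bosons, or fermions with all $\Omega_i\ge2$, and represent $b_i^\dagger$ by a variable $\xi_i$. Two-pair states are then quadratic forms, and

$$\mathbf S_i\cdot\mathbf S_j=\nu_i\nu_j+(\nu_j\xi_i-\nu_i\xi_j)(\partial_i-\partial_j)-\tfrac12\xi_i\xi_j(\partial_i-\partial_j)^2. \tag{6.3}$$

For large $\tau$, the Hamiltonian (2.6) has a nondegenerate two-pair eigenstate $\psi$ close to $\xi_1\xi_3$. If $\psi=BB'$ with linear factors, first-order perturbation theory gives

$$B=\xi_1-\frac{\nu_1}\tau(\xi_2+\xi_3)+O(\tau^{-2}),\qquad B'=\xi_3+\frac{\nu_3}\tau(\xi_1-\xi_2)+O(\tau^{-2}).$$

These have a common zero at $\xi=(\nu_1/\tau,\,1,\,\nu_3/\tau)+O(\tau^{-2})$, where $\psi$ and its first derivatives vanish. Only the last term of (6.3) contributes there, and it gives

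$$H\psi=-3\nu_1\nu_3\,\tau^{-2}+O(\tau^{-3})\ne0.$$

This contradicts $H\psi=\mathcal E\psi$. For all large $\tau$, this eigenstate is not a product of pairs.

## 7. Conclusions

We have determined all real seniority conserving Hamiltonians with distinct, connected levels that have a nontrivial integral of any order. For four or more levels, either the model is of Richardson–Gaudin type and is solved by products of pairs, or it has only trivial integrals. This answers, for these Hamiltonians, the question left open in Ref. 5. For three levels there is one more integrable model, and it shows that integrability alone does not imply the product form. We have not obtained equations for its spectrum.

The theorem does not cover coincident energies, complex pairing forces such as that of Ref. 9, or integrals that exist only for special degeneracies. The last restriction cannot simply be dropped. For example, the open chain with $w=d=0$ and fermion degeneracies $\Omega_i=1$ is a free fermion model for any single-particle energies.
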